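\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}

\begin{document}

\title{A Short Proof that Double-Chains are $2$-Color Universal for Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Color the points of a double-chain black and white so that the two color
classes differ in size by at most one. Cibulka, Kyn\v{c}l, M\'esz\'aros,
Stola\v{r} and Valtr proved that if neither chain has less than a fifth of the
points, then a non-crossing Hamiltonian alternating path exists and can be
computed in linear time.

We give a short self-contained proof of this theorem. The main observation is
that a path following one chain has to leave it only where two points of the
rarer color are adjacent, and a chain of $m$ points has at most $m/4$ separate
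places of this kind. The proof consists of two lemmas and two cases, and it
does not depend on the parity of the number of points.
\end{abstract}

\section{Introduction}
\subsection{Previous Results}

Let $S$ be a set of black and white points in general position in the plane.
The coloring is \emph{equitable} if the numbers of black and white points
differ by at most one. A \emph{non-crossing Hamiltonian alternating path}
(\emph{NHAP}) is a straight-line path through all points of $S$ that has no
crossing and no monochromatic edge. An equitable coloring is necessary for an
NHAP to exist, but it is not sufficient~\cite{kks}.

Abellanas et al.~\cite{abellanas} found an NHAP in every equitably colored set
in which a line separates the colors, or in which one color class is the vertex
set of the convex hull. Soukup~\cite{soukup24,soukup26} has recently added
further sufficient conditions. On $m$ black and $m$ white points in convex
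position, some non-crossing alternating path always has at least
$(1+\varepsilon)m$ vertices, for an absolute constant
$\varepsilon>0$~\cite{mv}, while for some colorings none has more than
$(4-2\sqrt2)m+o(m)$~\cite{csoka}. Related problems are collected in the survey
of Kano and Urrutia~\cite{ku}.

Cibulka, Kyn\v{c}l, M\'esz\'aros, Stola\v{r} and Valtr~\cite{gd,ckmsv} showed
that on the double-chains of Garc\'{\i}a, Noy and Tejel~\cite{gnt},
\emph{every} equitable coloring admits an NHAP, provided that the two chains
have comparable sizes. They also showed that this fails once the ratio of the
sizes exceeds roughly $28$. We know of no earlier proof of their positive
result other than the original one.

\subsection{Our Results}

A \emph{double-chain} is a pair $(C_1,C_2)$ of finite point sets, called
\emph{chains}, with the following properties. The set $C_1$ lies on the graph
of a strictly convex function and strictly above all lines through two points
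of $C_2$. The set $C_2$ lies on the graph of a strictly concave function and
strictly below all lines through two points of $C_1$. A set of $n$ points is
\emph{$2$-color universal} for the $n$-vertex path $P_n$ if each of its
equitable colorings admits an NHAP. As the input of an algorithm, each chain is
listed from left to right.

In Section~\ref{s:proof} we reprove the main theorem of~\cite{ckmsv}.

\begin{theorem}[Cibulka et al.]\label{t:main}
A double-chain $(C_1,C_2)$ with $n$ points and $|C_1|,|C_2|\ge n/5$ is
$2$-color universal for $P_n$. For every equitable coloring, an NHAP can be
computed in time $O(n)$.
\end{theorem}

No result of~\cite{ckmsv} is assumed, but the overall plan comes from there:
cut both chains into pieces and visit the pieces of the two chains in turn. So
do the major and minor colors, the auxiliary endpoints, the matching argument
in our Lemma~\ref{l:join} (their Lemma~2.1) and the patterns in which pieces
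are joined (their Lemmas~2.2--2.4).

The simplification has three sources.
\begin{itemize}
\item The original proof cuts a chain between any two runs of its major color.
To bound the number of runs, it repeatedly contracts runs of length one, tests
after each contraction whether a special case has arisen, and finally expands
the path again. Our pieces pass through isolated minor points. The ratio $4$
then follows by counting minor points, see~\eqref{e:gaps}, and the whole
contraction stage disappears.
\item In Lemma~2.5 of~\cite{ckmsv}, a prescribed number of pieces is reached by
a merging procedure with a priority rule and three terminal cases. Our
Lemma~\ref{l:cover} goes in the opposite direction and adds one piece at a
time, by a step that needs no planning ahead.
\item A single identity, \eqref{e:count}, replaces the classification of pieces
into four types, and no separate argument for odd $n$ is needed.
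\end{itemize}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

We first draw a path that moves from left to right, switching between the
chains. It may have monochromatic edges and it may miss points, but on each
chain these two kinds of defects will be equally numerous. Each missed point is
then inserted into a monochromatic edge.

\subsection{Notation Used in the Proof}

Each chain is ordered from left to right. Consecutive points are
\emph{neighbors}, and a set of consecutive points is an \emph{interval}. A
segment between two points is a \emph{chord} if they belong to the same chain,
and a \emph{link} otherwise. We need only the following standard geometric
fact.

\begin{obs}\label{o:cross}
No three points of a double-chain are collinear. Two of its segments can cross
only if they are chords $ac$, $bd$ of one chain with $a<b<c<d$, or links $pq$,
$p'q'$ with $p<p'$ in $C_1$ and $q>q'$ in $C_2$.
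\end{obs}

\begin{proof}
Each chain is in convex position and lies strictly on one side of every line
spanned by the other. This settles collinearity and pairs of chords. It also
shows that $pp'q'q$ is a convex quadrilateral if $p<p'$ and $q<q'$. Finally,
take a chord $ab$, say of $C_1$, and a link $pq$ with
$p\in C_1\setminus\{a,b\}$. If $p$ is between $a$ and $b$, then $p$ and $q$ are
both below the line $ab$. Otherwise we may assume that $a$ is between $p$ and
$b$, and then the line $pa$ has $b$ above it and $q$ below it.
\end{proof}

Our paths will avoid these two patterns. We can therefore treat the chains
simply as two sequences of colored points.

Fix an equitable coloring. Let $\Delta_1$ be the number of black points minus
the number of white points in $C_1$, and let $\Delta_2$ be the number of white
points minus the number of black points in $C_2$. We call $\Delta_i$ the
\emph{surplus} of $C_i$. Since $|\Delta_1-\Delta_2|\le1$, we have
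$\Delta_1,\Delta_2\ge0$ after exchanging the colors if necessary. The black
points of $C_1$ and the white points of $C_2$ are \emph{major}, and all other
points are \emph{minor}. A link is bichromatic exactly when its endpoints are
both major or both minor.

A \emph{gap} is an interval of at least two minor points that has a major
neighbor on each side. Let $g_i$ be the number of gaps of $C_i$. At most half
of the points of a chain are minor, so
\begin{equation}\label{e:gaps}
g_1\le |C_1|/4\le |C_2| \qquad\text{and}\qquad g_2\le |C_2|/4\le |C_1|.
\end{equation}
Deleting the gaps from the interval that runs from the first to the last major
point of $C_i$ leaves $g_i+1$ intervals, the \emph{blocks} of $C_i$.

A \emph{piece} is a non-empty interval containing no two neighboring minor
points. Its first and last point are its two \emph{ends}; the point of a
one-point piece counts as an end twice. A \emph{cover} of a chain is a set of
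disjoint pieces that together contain all its major points. For example, the
blocks form a cover with no minor end. A point lying in no piece of a cover is
\emph{free}. A pair of neighboring major points in the same piece is a
\emph{slot}.

If a cover of a chain with surplus $\Delta$ has $k$ pieces, $t$ minor ends, $s$
slots and $f$ free points, then
\begin{equation}\label{e:count}
\Delta+f-s=k-t.
\end{equation}
Indeed, delete the free points and put a new minor point into every slot. The
surplus becomes $\Delta+f-s$. Every piece now alternates in color, so a piece
with $e$ minor ends contributes $1-e$ to this surplus.

We call a cover \emph{tight} if $s=f$, or equivalently, if $k-t=\Delta$.

\subsection{Tight Covers}

The first lemma turns two tight covers that fit together into an NHAP; see
Fig.~\ref{f:example}.

\begin{lemma}\label{l:join}
Take a tight cover of each chain. Suppose that all their pieces are arranged in
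a list that alternates between the chains and respects the order of each chain.
Suppose also that the last point of each piece differs in color from the first
point of the next piece in the list. Then there is an NHAP from the first point
of the first piece to the last point of the last piece.
\end{lemma}

\begin{proof}
Consider the path that visits the pieces in the listed order, each from left to
right. It never moves left on either chain, so its links do not cross. Its
chords join neighbors, so they cannot be crossed at all. Its monochromatic
edges are the slots, and the points it misses are the free points.

On each chain, place a mark halfway between the two points of every slot. There
are as many marks as free points. Match them by repeatedly removing a mark and
a free point that are consecutive among the remaining marks and free points. No
two matched pairs interleave. Now replace every slot $xx'$ by the path $xyx'$,
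where $y$ is the free point matched with its mark. The resulting path is
alternating and Hamiltonian.

Only two new chords of the same chain could cross. They would come from
different slots, and moving their major endpoints by half a step to the
corresponding marks would give two interleaving matched pairs.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=0.95cm,y=0.95cm]
\foreach \i in {1,...,12} {\coordinate (p\i) at (\i,0);}
\coordinate (q1) at (5.5,-1.5);
\coordinate (q2) at (7.3,-1.5);
\coordinate (q3) at (8.7,-1.5);
\fill[black!15,rounded corners] (0.75,-0.22) rectangle (4.25,0.22);
\fill[black!15,rounded corners] (6.75,-0.22) rectangle (7.25,0.22);
\fill[black!15,rounded corners] (8.75,-0.22) rectangle (12.25,0.22);
\fill[black!15,rounded corners] (5.25,-1.72) rectangle (5.75,-1.28);
\fill[black!15,rounded corners] (7.05,-1.72) rectangle (8.95,-1.28);
\draw[thick] (p2)--(p3)--(p4)--(q1)--(p7)--(q2)--(q3)--(p9)--(p10);
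\draw[thick,dotted] (p1)--(p2) (p10)--(p12);
\draw[thick] (p1) to[bend left=55] (p5);
\draw[thick] (p2) to[bend left=40] (p5);
\draw[thick] (p8) to[bend left=35] (p10);
\draw[thick] (p8) to[bend left=45] (p11);
\draw[thick] (p6) to[bend left=55] (p11);
\draw[thick] (p6) to[bend left=65] (p12);
\foreach \v in {p1,p2,p4,p7,p10,p11,p12,q3} {\fill (\v) circle (3pt);}
\foreach \v in {p3,p5,p6,p8,p9,q1,q2} {\draw[fill=white] (\v) circle (3pt);}
\node at (0,0) {$C_1$};
\node at (0,-1.5) {$C_2$};
\node at (2.5,-0.55) {$X_0$};
\node at (7.6,-0.55) {$X_1$};
\node at (10.5,-0.55) {$X_2$};
\node at (5.5,-2.05) {$Y_1$};
\node at (8,-2.05) {$Y_2$};
\end{tikzpicture}
\caption{an NHAP obtained from two tight covers (schematic); pieces are shaded,
slots are dotted and new chords are drawn as arcs}
\label{f:example}
\end{figure}

The second lemma provides tight covers with a prescribed number of pieces.

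\begin{lemma}\label{l:cover}
Let $C$ be a chain with surplus $\Delta\ge0$ and with $g$ gaps. If
$\max\{g+1,\Delta\}\le k\le|C|$, then $C$ has a tight cover with $k$ pieces.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=\max\{g+1,\Delta\}$ we start with the blocks,
for which $s-f=\Delta-g-1$ by~\eqref{e:count}. If $\Delta\ge g+1$, we cut them
at $\Delta-g-1$ slots. If $\Delta\le g$, we extend them by $g+1-\Delta$ free
points adjacent to them. There are enough such points: for $g\ge1$ the gaps
supply $2g\ge g+1$ of them, and for $g=0$ we need only one, which exists
because $f>0$. In both cases we reach $s=f$.

Now take a tight cover with $k<|C|$ pieces. If some piece contains two
neighbors of different colors, cut it between them; this changes neither $s$
nor $f$. Otherwise every piece is a single minor point or consists of major
points. As $k<|C|$, there is a slot or a free point, and by tightness there are
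both. Choose a major point $x$ with a minor neighbor $y$. Cut a piece at a
slot, and turn one free point into a new piece, using $y$ if $y$ is free. Now
$\{y\}$ is a piece, and we merge it with the piece containing $x$. Altogether
we have gained one piece, and both $s$ and $f$ have dropped by one.
\end{proof}

\subsection{Construction of the Path}

We may enlarge a chain by an \emph{auxiliary} major point, placed immediately
before its first major point or immediately after its last one. This raises the
surplus by one and does not affect the gaps. Every auxiliary point will be an
endpoint of the NHAP that we construct, so deleting these points leaves an NHAP
of the original double-chain.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $D=\max\{\Delta_1,\Delta_2,1\}$ and $k_i=\max\{g_i+1,D\}$. By the symmetry
that exchanges both the chains and the colors, we may assume that $k_1\ge k_2$.
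Pieces are always numbered from left to right.

\medskip\noindent
\emph{Case 1: $k_1=k_2$.} Denote this number by $k$. Each surplus is $D$ or
$D-1$. We make both equal to $D$ by adding, where necessary, an auxiliary point
on the left in $C_1$ and on the right in $C_2$. We now choose tight covers
$X_1,\dots,X_k$ of $C_1$ and $Y_1,\dots,Y_k$ of $C_2$.

If $k=D$, we take them from Lemma~\ref{l:cover}; by tightness they have no
minor ends. If $k>D$, then each chain has exactly $k$ blocks. We take these
blocks, and for $j=1,\dots,k-D$ we extend $Y_j$ by the minor point following it
and $X_{j+1}$ by the minor point preceding it. This is possible since $D\ge1$.
Both covers then have $k-D$ minor ends, so they are tight.

Either way, Lemma~\ref{l:join} applies to the list $X_1,Y_1,\dots,X_k,Y_k$. It
gives an NHAP from the first major point of $C_1$ to the last major point of
$C_2$.

\medskip\noindent
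\emph{Case 2: $k_1>k_2$.} Then $k_1=g_1+1$. Put $k=g_1$. We have
$k\ge k_2\ge\max\{g_2+1,\Delta_2\}$, and $k\le|C_2|$ by~\eqref{e:gaps}. Hence
Lemma~\ref{l:cover} gives a tight cover $Y_1,\dots,Y_k$ of $C_2$. It has
$t=k-\Delta_2$ minor ends.

Raise the surplus of $C_1$ to $\Delta_2+1$ by adding zero, one or two auxiliary
points, at most one on each side. Let $X_0,\dots,X_k$ be the blocks of $C_1$.
For $j=1,\dots,k$, consider the gap between $X_{j-1}$ and $X_j$. If $Y_j$
begins with a minor point, add the first point of this gap to $X_{j-1}$. If
$Y_j$ ends with a minor point, add the last point of this gap to $X_j$. A gap
has at least two points, so the pieces stay disjoint. The resulting cover of
$C_1$ has $k+1$ pieces and $t$ minor ends, and it is tight because
$(k+1)-t=\Delta_2+1$.

Lemma~\ref{l:join} applies to the list $X_0,Y_1,X_1,\dots,Y_k,X_k$. It gives an
NHAP from the first to the last major point of $C_1$.

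\medskip\noindent
\emph{Running time.} Surpluses, gaps and blocks are found by scanning the
chains. We store a cover by recording which points are free and which neighbors
share a piece. We also keep doubly linked lists of the free points, the slots,
and the bichromatic pairs of neighbors inside pieces. The pair $x,y$ in
Lemma~\ref{l:cover} can be chosen once for all steps, so each of the at most
$n$ induction steps takes constant time. The matching in Lemma~\ref{l:join} is
found in one scan with a stack: a mark or a free point is matched with the top
of the stack if that is of the other kind, and is pushed otherwise. All the
remaining operations take a constant number of scans, so the total time is
$O(n)$.
\end{proof}

\end{document}
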